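\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\elem}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\sloppy
\title[Dense non-representable matroids]{The densest non-representable matroids with no $(q+2)$-point line minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $q$ be a prime power. Bonin proved that a simple matroid of rank $r \ge 4$ with no $U_{2,q+2}$-minor and at least $q^{r-1}$ elements is $\GF(q)$-representable. We find the true threshold: for $q \ge 5$ and large $r$, the largest such matroid that is not $\GF(q)$-representable has exactly $\frac{q^{r-1}-1}{q-1}+q^2$ elements. This formula holds for $r \ge (1+o(1))q\ln q$ and fails for $4 \le r \le (1-o(1))q \ln q$. For vertically $4$-connected matroids and $q \ge 3$, we show that the threshold drops to $(q-1)^{r-1}$, up to a factor polynomial in $r$.
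\end{abstract}
\maketitle

\section{Introduction}

Write $\cU(q)$ for the class of matroids with no $U_{2,q+2}$-minor. When $q$ is a prime power, this class contains the $\GF(q)$-representable matroids. Our main theorem says how dense its other members can be:

\begin{theorem}\label{main}
For each prime power $q \ge 3$ there is an integer $r_0(q)$, with $r_0(q) = (1+o(1))q\ln q$ as $q \to \infty$, such that the following holds. If $M \in \cU(q)$ is simple, has rank $r \ge r_0(q)$, and is not $\GF(q)$-representable, then
\[ |M| \le \frac{q^{r-1}-1}{q-1} + q^2. \]
If equality holds, then $M$ is a generalised parallel connection, across a line, of $\PG(r-2,q)$ and a projective plane of order $q$. For $q \ge 5$, the bound is attained for every such $r$.
\end{theorem}

The best previous bound that we know of is due to Bonin [\ref{bonin}]. He showed, for all $r \ge 4$, that $q^{r-1}$ elements force $\GF(q)$-representability, and that $q^{r-1} - \frac{q^{r-2}-1}{q-1}$ elements suffice if $q$ is odd. For $r \ge r_0(q)$, Theorem~\ref{main} lowers his threshold by a factor of about $q-1$. When $q \in \{3,4\}$ we prove the upper bound, but do not determine the exact maximum. The case $q = 2$ is vacuous, since every matroid in $\cU(2)$ is binary.

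\subsection*{Connectivity}

A matroid $M$ is \emph{round} if its ground set cannot be partitioned into two nonspanning sets $A$ and $B$. It is \emph{vertically $4$-connected} if there is no such partition with $r(A)+r(B) \le r(M)+2$. The extremal matroids above are not vertically $4$-connected, and we derive Theorem~\ref{main} from the fact that this is unavoidable even at exponentially smaller densities:

\begin{theorem}\label{connected}
Let $q \ge 3$ be a prime power. If $M \in \cU(q)$ is a vertically $4$-connected rank-$r$ matroid with more than
\[ 3\left(1+\tfrac{r}{q-1}\right)^8 (q-1)^{r-1} \]
points, then $M$ is $\GF(q)$-representable.
\end{theorem}

The closest earlier results are those of Geelen and Kapadia. In [\ref{modular}] they obtain this conclusion from a $\PG(2,q)$-restriction. In [\ref{largepg}] they prove a density theorem for matroids that are assumed to be representable over some field. They also construct non-representable members of $\cU(q+1)$ that are vertically $4$-connected and have more than $q^{r-1}$ points, so $\cU(q)$ cannot be enlarged to $\cU(q+1)$ in either of our theorems. Finally, they conjecture that every vertically $4$-connected member of $\cU(q)$ with a $\PG(2,q)$-minor is $\GF(q)$-representable. Theorem~\ref{connected} proves this for dense matroids; we will see in Section~\ref{examples} that some extra hypothesis is needed.

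An example shows that both of our theorems are nearly optimal:

\begin{theorem}\label{torus}
For each prime power $q \ge 3$ and each $r \ge 3$, there is a simple round rank-$r$ matroid in $\cU(q)$ that has $(q-1)^{r-1}+r$ elements and is not $\GF(q)$-representable.
\end{theorem}

Thus only the polynomial factor in Theorem~\ref{connected} can be improved. Moreover, these matroids violate the bound in Theorem~\ref{main} whenever $4 \le r \le (q-1)\ln\frac{q-1}{2}$, so our value of $r_0(q)$ is asymptotically best possible.

\section{Round Matroids}

In this section we prove Theorem~\ref{connected} for round matroids. Notation follows Oxley [\ref{oxley}], and $\elem(M)$ is the number of points of $M$. For the rest of the paper $q \ge 3$ is a prime power, `representable' means `$\GF(q)$-representable', and
\[ t = q-1, \qquad \theta_r = \tfrac{q^r-1}{q-1}, \qquad h(r) = 3\left(1+\tfrac{r}{t}\right)^8t^{r-1}. \]

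A \emph{representation} of $M$ is a map $\varphi$ from $E(M)$ to a $\GF(q)$-vector space $V$ that induces the rank function of $M$ and whose image spans $V$. Composing $\varphi$ with the quotient map by $\spn{\varphi(Z)}$ gives a representation $\varphi/Z$ of $M/Z$, in which we keep the elements of $Z$ as loops. Write $u \sim v$ if $\spn{u} = \spn{v}$. An \emph{equivalence} from $\varphi$ to another representation $\psi$ is a semilinear bijection $T$ between their spaces such that $T\varphi(z) \sim \psi(z)$ for all $z$.

We rely on four known theorems.

\begin{theorem}[Kung {[\ref{kung}]}]\label{kungthm}
If $M \in \cU(q)$ has rank $r$, then $\elem(M) \le \theta_r$. If equality holds and $r \ge 4$, then $\si(M) \cong \PG(r-1,q)$.
\end{theorem}

A restriction $N$ of $M$ is \emph{modular} if $r(F) + r(N) = r(F \cap E(N)) + r(F \cup E(N))$ for every flat $F$ of $M$.

\begin{theorem}[Geelen, Kapadia {[\ref{modular}]}]\label{gk}
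A vertically $4$-connected matroid is representable if it has either
\begin{enumerate}[(a)]
\item a representable modular restriction of rank at least $3$, or
\item a $\PG(2,q)$-restriction and no $U_{2,q^2+1}$-minor.
\end{enumerate}
\end{theorem}

\begin{theorem}[Geelen, Whittle {[\ref{stabilizer}]}]\label{gw}
Any two representations of a $3$-connected matroid with a $\PG(2,q)$-minor are equivalent.
\end{theorem}

\begin{theorem}[Karpovsky, Milman {[\ref{km}]}]\label{kmthm}
If $A \subseteq \{1,\dotsc,q\}^k$ and $|A| > \sum_{i=0}^{d-1}\binom{k}{i}(q-1)^{k-i}$, then there are $d$ coordinates on which the members of $A$ take all $q^d$ possible values.
\end{theorem}

We also use some routine facts without comment. Contraction preserves roundness, and a matroid with a spanning round restriction is round. A round matroid is vertically $4$-connected and its simplification is $3$-connected, so Theorems~\ref{gk} and~\ref{gw} apply to it. If $M$ has a $\PG(n,q)$-minor, then each single-element contraction of $M$ has a $\PG(n-1,q)$-minor.

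\subsection*{Cubes}

A \emph{cube} is a simple matroid in $\cU(q)$ that has rank at most $6$, has $q^5$ elements, and has no line with more than $q$ elements. If $g$ is an element of a cube $R$, then $\elem(R/g) \ge (q^5-1)/(q-1)$. By Theorem~\ref{kungthm}, it follows that $\si(R/g) \cong \PG(4,q)$, and that $g$ lies on $\theta_5$ lines of $R$, each with exactly $q$ elements.

Nelson [\ref{nelson}] used the matroidal density Hales--Jewett theorem to find an affine geometry in a dense matroid, and then contracted one of its points to get a projective geometry. Cubes play the same role here. We only need them in suitable contractions, where they appear at much lower density:

\begin{lemma}\label{count}
Let $M \in \cU(q)$ be simple with rank at most $r$, let $x = 1+r/t$, and let $F$ be a rank-$k$ flat of $M$. If $M/Z$ has no cube restriction for any $Z \subseteq F$, then each point of $M/F$ contains at most $x^4t^k$ elements, and $|F| \le 2x^4t^{k-1}$.
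\end{lemma}
\begin{proof}
Let $B$ be a basis of $F$ and let $P$ be a point of $M/F$. For each $b \in B$, the set $P \cup \{b\}$ has rank $2$ in $M/(B-\{b\})$, where no element of $P$ is a loop or is parallel to $b$. So $P$ meets at most $q$ points of this matroid; give them distinct labels from $\{1,\dotsc,q\}$. Each element of $P$ now has a word in $\{1,\dotsc,q\}^B$. If $y$ and $z$ have the same word, then $z \in \cl((B-\{b\}) \cup \{y\})$ for all $b \in B$, so $z = y$.

Suppose that $|P| > x^4t^k$. Since $x^4t^k \ge \sum_{i=0}^4\binom{k}{i}t^{k-i}$, Theorem~\ref{kmthm} gives a five-element set $D \subseteq B$ and a $q^5$-element set $R \subseteq P$ whose words are distinct on $D$. The set $R$ has rank at most $6$ in $M/(B-D)$. Any two elements of $R$ have different labels at some $b \in D$, so they span a line of $M/(B-D)$ that is skew to $D - \{b\}$. Distinct points of $R$ on this line therefore have distinct labels at $b$. Hence $(M/(B-D))|R$ is a cube, a contradiction.

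Applying this bound along a maximal chain of flats in $F$ gives $|F| \le x^4(1 + t + \dotsb + t^{k-1}) \le 2x^4t^{k-1}$.
\end{proof}

Taking $F = E(M)$ gives the following:

\begin{corollary}\label{pgminor}
If $M \in \cU(q)$ has rank at most $r$ and $\elem(M) > 2(1+r/t)^4t^{r-1}$, then $M$ has a $\PG(4,q)$-minor.
\end{corollary}

\subsection*{Gluing representations}

Next we assemble representations of several contractions of a matroid into one matrix. Constructions of this kind, usually stated for deletions, are familiar from the theory of stabilizers [\ref{whittle}].

\begin{lemma}\label{rigid}
If $\varphi$ represents a round matroid with a $U_{2,q+1}$-minor, then every equivalence $T$ from $\varphi$ to itself is multiplication by a scalar.
\end{lemma}
\begin{proof}
The map $T$ preserves the span of every set of elements. It therefore acts on some two-dimensional quotient space and fixes all $q+1$ of its points, which forces $T$ to be linear. Each nonzero vector $\varphi(z)$ is an eigenvector of $T$. If $T$ had more than one eigenvalue, then two proper subspaces would cover these vectors, contradicting roundness.
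\end{proof}

\begin{lemma}\label{glue}
Let $M$ be a simple round matroid with a $\PG(4,q)$-minor, and let $R \subseteq E(M)$ be a set of rank at least $4$ such that $M/g$ is representable for all $g \in R$. Let $e,f \in R$ be distinct and let $L = \cl(\{e,f\})$. Then there is a representable matroid $N$ on $E(M)$ such that each $g \in R-L$ is a nonloop of $N$ satisfying $N/g = M/g$.
\end{lemma}
\begin{proof}
Theorem~\ref{gw} applies to the contraction of any two elements of $R$, and Lemma~\ref{rigid} applies to the contraction of any three. For each $g \in R$, fix a representation $\psi_g \colon E(M) \to V_g$ of $M/g$. Since $\psi_e/f$ and $\psi_f/e$ are equivalent, we may choose $\psi_e$ and $\psi_f$ to have the form
\[ \psi_e(z) = (\beta_z,w_z), \qquad \psi_f(z) = (\alpha_z,w_z), \]
where $\alpha_z,\beta_z \in \GF(q)$ and $w$ represents $M/\{e,f\}$. Define $\varphi(z) = (\alpha_z,\beta_z,w_z)$, and let $V$ be the space spanned by these vectors. Then $\varphi/e$ represents $M/e$, and $\varphi/f$ represents $M/f$. For $z \in L-\{e,f\}$ we have $w_z = 0$, so these two facts remain true if $\alpha_z$ is multiplied by a nonzero scalar; we will choose these scalars at the end.

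Let $g \in R-L$, and note that $\varphi(g) \ne 0$. Choose an equivalence $A$ from $\varphi/\{e,g\}$ to $\psi_g/e$, and an equivalence $B$ from $\varphi/\{f,g\}$ to $\psi_g/f$. Each induces an equivalence from $\varphi/\{e,f,g\}$ to $\psi_g/\{e,f\}$. By Lemma~\ref{rigid}, we may scale $B$ so that the two induced maps are equal. In both $V/\spn{\varphi(g)}$ and $V_g$ the images of $e$ and $f$ are independent, so a vector amounts to a residue modulo $e$ and a residue modulo $f$ that agree modulo $\{e,f\}$. Hence there is a semilinear bijection $T_g \colon V/\spn{\varphi(g)} \to V_g$ that induces both $A$ and $B$.

Say that $z$ is \emph{correct at $g$} if $T_g\varphi(z) \sim \psi_g(z)$. For every $z$ there are nonzero scalars $\lambda$ and $\mu$ such that $T_g\varphi(z)$ equals $\lambda\psi_g(z)$ modulo $e$, and equals $\mu\psi_g(z)$ modulo $f$. If $\psi_g(z)$ is nonzero modulo $\{e,f\}$, then $\lambda = \mu$ and $z$ is correct at $g$. The elements $e$ and $f$ are also correct at $g$, because $T_g$ induces $A$ and $B$. In particular:
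\begin{enumerate}
\item\label{far} \emph{Every element outside $\cl(\{e,f,g\})$ is correct at $g$.}
\end{enumerate}
The remaining elements are handled by the following claim.
\begin{enumerate}
\setcounter{enumi}{1}
\item\label{near} \emph{Let $g,g' \in R$ be such that $\{e,f,g,g'\}$ has rank $4$. If $z \in \cl(\{e,f,g\})$ is correct at $g'$, then $z$ is correct at $g$.}
\end{enumerate}
To prove this, let $S$ be an equivalence from $\psi_g/g'$ to $\psi_{g'}/g$. By (\ref{far}), the maps $T_g$ and $T_{g'}$ induce maps $\overline{T}_g$ and $\overline{T}_{g'}$ on $V/\spn{\varphi(g),\varphi(g')}$. Let $U = \overline{T}_{g'}^{\,-1}S\overline{T}_g$. This map fixes the points $e$ and $f$. Modulo $e$ it is an equivalence from $\varphi/\{e,g,g'\}$ to itself, and so is a scalar; the same holds modulo $f$. The two scalars agree since $r(M) \ge 5$, so $U$ is a scalar. As $z$ is correct at $g'$, it follows that $T_g\varphi(z) \sim \psi_g(z)$ modulo $g'$. Both of these vectors lie in $\spn{\psi_g(e),\psi_g(f)}$, which does not contain $\psi_g(g')$. This proves (\ref{near}).

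Let $g \in R-L$ and $z \in \cl(\{e,f,g\})-L$. Choose $g' \in R - \cl(\{e,f,g\})$. Then $z \notin \cl(\{e,f,g'\})$, so $z$ is correct at $g'$ by (\ref{far}), and hence at $g$ by (\ref{near}). Thus every element outside $L$ is correct at every $g \in R-L$.

Finally, fix $g_0 \in R-L$. For $z \in L-\{e,f\}$, the vector $\psi_{g_0}(z)$ spans a point of $\spn{\psi_{g_0}(e),\psi_{g_0}(f)}$ other than $e$ and $f$, so we can rescale $\alpha_z$ to make $z$ correct at $g_0$. This does not affect the maps $T_g$. By (\ref{near}), the element $z$ is now correct at each element of $R-\cl(\{e,f,g_0\})$, and a second application of (\ref{near}) shows that it is correct at every element of $R-L$. So each $T_g$ is an equivalence from $\varphi/g$ to $\psi_g$, and the matroid $N$ represented by $\varphi$ has the required properties.
\end{proof}

The next lemma shows that two members of $\cU(q)$ cannot have too many contractions in common; it is here that the base $q-1$ first becomes visible.

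\begin{lemma}\label{compare}
Let $M,N \in \cU(q)$ be distinct matroids on the same ground set, and let $S$ be a set of elements $g$ that are nonloops in both and satisfy $M/g = N/g$. Then
\begin{enumerate}[(a)]
\item there is a set $C$, disjoint from $S$, that is either independent or a circuit in $M$ and satisfies $r_M(S) \le |C|$, and
\item $M|S$ has no $U_{2,q}$-restriction.
\end{enumerate}
\end{lemma}
\begin{proof}
Every set that meets $S$ has the same rank in $M$ and $N$. Let $C$ be a minimal set that is independent in exactly one of the two matroids; then $C \cap S = \varnothing$. Name the matroids $M_1$ and $M_2$ so that $C$ is independent in $M_1$ and is a circuit of $M_2$. Let $g \in S$. Comparing the two ranks shows that $C \cup \{g\}$ has rank $|C|$ in both. For each $c \in C$, the set $(C-\{c\}) \cup \{g\}$ has rank $|C|$ in $M_2$, and therefore in $M_1$. So $C \cup \{g\}$ is a circuit of $M_1$. In particular $C$ spans $S$ in $M_1$, which gives (a).

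Suppose that $Y \subseteq S$ and $M_1|Y \cong U_{2,q}$. Extend two elements of $Y$ to a basis of $\cl_{M_1}(C)$ using a set $C - \{c,c'\}$, where $c,c' \in C$ are distinct. Since $C \cup \{g\}$ is a circuit of $M_1$ for each $g \in Y$, the set $Y \cup \{c,c'\}$ is a $U_{2,q+2}$-restriction of $M_1/(C-\{c,c'\})$. This contradiction gives (b).
\end{proof}

\begin{lemma}\label{criteria}
Let $M \in \cU(q)$ be round. Then $M$ is representable if either
\begin{enumerate}[(a)]
\item $M$ has a $\PG(4,q)$-minor and $M/g$ is representable for each nonloop $g$, or
\item $M$ has a cube restriction.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $M$ is simple. In case (a), let $R = E(M)$. In case (b), let $R$ be the ground set of the cube; here $M$ has a $\PG(4,q)$-minor, and $M/g$ is representable for each $g \in R$ by Theorem~\ref{gk}(b). Let $L$ and $N$ be given by Lemma~\ref{glue}, and suppose that $M \ne N$. We apply Lemma~\ref{compare} with $S = R-L$.

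In case (a), the set $C$ lies in $L$, so $r_M(S) \le |C| \le 3$. But $S$ spans the round matroid $M$, which has rank at least $5$. In case (b), each element of $S$ lies on $\theta_5$ lines of the cube, each with $q$ elements. At most $q$ of these lines meet $L$, so $M|S$ has a $U_{2,q}$-restriction. Both cases are contradictory, so $M = N$.
\end{proof}

We can now deal with round matroids:

\begin{theorem}\label{round}
If $M \in \cU(q)$ is round and $\elem(M) > h(r(M))$, then $M$ is representable.
\end{theorem}
\begin{proof}
Suppose that $M \in \cU(q)$ is simple, round and not representable. Let $r = r(M)$ and $x = 1+r/t$. Let $F$ be a maximal flat for which $M/F$ is not representable, and let $k = r(F)$; note that $k < r$. By Lemma~\ref{criteria}(a), the matroid $M/F$ has no $\PG(4,q)$-minor, so $\elem(M/F) \le 2x^4t^{r-k-1}$ by Corollary~\ref{pgminor}.

For each $Z \subseteq F$, the matroid $M/Z$ is round and not representable, so it has no cube restriction by Lemma~\ref{criteria}(b). Lemma~\ref{count} now gives
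\[ |M| \le |F| + x^4t^k\elem(M/F) \le 2x^4t^{k-1} + 2x^8t^{r-1} \le h(r). \qedhere \]
\end{proof}

\section{The Main Result}

To pass from roundness to vertical $4$-connectivity, we find a dense round flat and complete it to a modular projective geometry. Three of the steps follow Geelen and Nelson [\ref{line}]: passing to a dense round restriction, finding a dense set skew to a small one, and using roundness to contract while keeping two restrictions intact.

\begin{lemma}\label{separate}
Let $K$ be a simple round rank-$k$ matroid with $|K| > h(k)$, and let $\varphi \colon E(K) \to V$ be a representation of $K$. Then each subspace of $V$ of dimension at most $2$ is an intersection of subspaces of the form $\spn{\varphi(A)}$ with $A \subseteq E(K)$.
\end{lemma}
\begin{proof}
Let $x = 1+k/t$. Since $3t^{k-1} < |K| < q^k/t$, we have $(1+1/t)^k > 3$, so $k > t$ and $x > 2$. Let $W_0$ be a subspace of dimension at most $2$, let $p \in V - W_0$, and let $W = W_0 + \spn{p}$. We seek a set $A$ whose span contains $W_0$ but not $p$.

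Let $w = \dim W$. At most $\theta_3 \le 4t^{k-1}$ elements of $K$ lie in $W$, so more than $2x^8t^{k-1}$ lie outside $W$. Each of the latter belongs to a proportion $q^{-w}$ of the complements of $W$ in $V$. Some complement therefore contains more than
\[ 2x^8t^{k-1}q^{-w} \ge 2x^8\left(\tfrac{2}{3}\right)^3t^{k-w-1} > 2x^4t^{k-w-1} \]
elements of $K$. By Corollary~\ref{pgminor}, there is a set $C \subseteq E(K)$ such that $\spn{\varphi(C)} \cap W = 0$ and $K/C$ has a restriction $G \cong \PG(4,q)$. Choose $C$ to be maximal with these properties.

Suppose that $G$ does not span $K/C$. As $w < r(G)$, both $\spn{\varphi(C \cup E(G))}$ and $\spn{\varphi(C)} + W$ are proper subspaces of $V$. By roundness some element of $K$ lies in neither, and adding it to $C$ contradicts maximality. So $G$ spans $K/C$, and every point of $V/\spn{\varphi(C)}$ is occupied by an element of $K$. Hence $W_0 + \spn{\varphi(C)}$ is spanned by the elements of $K$ that it contains, and it does not contain $p$.
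\end{proof}

\begin{lemma}\label{complete}
Let $M \in \cU(q)$ be simple, and let $K$ be a rank-$k$ flat such that $M|K$ is round and $|K| > h(k)$. Then $M$ is a spanning restriction of a matroid with a modular $\PG(k-1,q)$-restriction.
\end{lemma}
\begin{proof}
By Theorem~\ref{round}, there is a representation $\varphi \colon K \to V$ of $M|K$, and by Corollary~\ref{pgminor} the matroid $M|K$ has a $\PG(4,q)$-minor. Let $I$ be an independent set of $M/K$. The restriction of $M/I$ to $\cl(K \cup I)-I$ has $M|K$ as a spanning restriction, so it too is round, and is representable by Theorem~\ref{round}. By Theorem~\ref{gw} and Lemma~\ref{rigid}, it has a representation $\varphi_I \colon \cl(K \cup I) \to V$ that extends $\varphi$, and $\varphi_I$ is unique up to scaling its vectors. For $I \subseteq Y \subseteq \cl(K \cup I)$ we have
\begin{equation}\label{rankformula}
r(Y) = |I| + \dim\spn{\varphi_I(Y)}.
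\end{equation}

For $Z \subseteq E(M)$, choose a basis $I$ of $Z-K$ in $M/K$, and let $W(Z) = \spn{\varphi_I(Z)}$. We claim that $W(Z)$ does not depend on $I$. It suffices to compare two bases $I$ and $I'$ that differ by one exchange. Let $z \in Z$ and $Y = I \cup I' \cup \{z\}$. The spaces $\spn{\varphi_I(Y)}$ and $\spn{\varphi_{I'}(Y)}$ have dimension at most $2$. For $A \subseteq K$, equation (\ref{rankformula}) shows that each of them lies in $\spn{\varphi(A)}$ if and only if $r(Y \cup A) = |I| + r(A)$. They are therefore equal, by Lemma~\ref{separate}. Summing over $z \in Z$ proves the claim.

Let $\mathbb{P}$ be the set of points of the projective space on $V$, regarded as disjoint from $E(M)$. For $Z \subseteq E(M)$ and $Q \subseteq \mathbb{P}$, define
\[ \rho(Z \cup Q) = r_{M/K}(Z-K) + \dim\big(W(Z) + \spn{Q}\big). \]
Consider adding an element $a$ to $Z \cup Q$, with $I$ as above. If $a \in E(M)-\cl(K \cup Z)$, then $\varphi_{I \cup \{a\}}$ agrees with $\varphi_I$ on $\cl(K \cup I)$ up to scaling, by uniqueness. So the second term is unchanged and $\rho$ increases by one. Otherwise the first term is unchanged, and one vector is added to the span in the second term: this is $\varphi_I(a)$ if $a \in E(M)$, and $a$ itself if $a \in \mathbb{P}$.

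Thus $\rho(\varnothing) = 0$, adding an element increases $\rho$ by $0$ or $1$, and if adding either of two elements leaves $\rho$ unchanged, then so does adding both. Hence $\rho$ is the rank function of a matroid $M^+$. By (\ref{rankformula}), the matroid $M$ is a spanning restriction of $M^+$, and clearly $M^+|\mathbb{P} \cong \PG(k-1,q)$. If $F = Z \cup Q$ is a flat of $M^+$, then $F \cap \mathbb{P}$ is the set of points of $W(Z) + \spn{Q}$, and $\rho(F \cup \mathbb{P}) = r_{M/K}(Z-K) + k$. So $\rho(F) + k = \rho(F \cap \mathbb{P}) + \rho(F \cup \mathbb{P})$, as required.
\end{proof}

Theorem~\ref{connected} now follows; we restate it in our present notation:

\begin{theorem}\label{connectedtech}
If $M \in \cU(q)$ is vertically $4$-connected and $\elem(M) > h(r(M))$, then $M$ is representable.
\end{theorem}
\begin{proof}
We may assume that $M$ is simple. Among the nonempty flats $K$ that maximise $|K|/t^{r(K)}$, choose one with least rank $k$. If $K$ were the union of two hyperplanes of $M|K$, then one of them would have at least $|K|/2 \ge |K|/t$ elements, contrary to this choice. So $M|K$ is round. Since $h(r)/t^r$ increases with $r$, we also have $|K| > h(k)$, and in particular $k \ge 3$.

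Let $M^+$ be given by Lemma~\ref{complete}. As $M$ spans $M^+$, any partition violating vertical $4$-connectivity in $M^+$ would restrict to one in $M$. So $M^+$ is vertically $4$-connected, and is representable by Theorem~\ref{gk}(a).
\end{proof}

The inequality $\theta_{r-1} \ge h(r)$ holds whenever $e^{(r-1)/q} \ge 3q(1+r/t)^8$, and hence for all $r \ge r_0(q)$, where $r_0(q) = q\ln q + O(q \ln\ln q)$. The following result therefore gives all but the last sentence of Theorem~\ref{main}:

\begin{theorem}\label{maintech}
Let $r \ge 5$ satisfy $\theta_{r-1} \ge h(r)$. If $M \in \cU(q)$ is a simple rank-$r$ matroid that is not representable, then $|M| \le \theta_{r-1} + q^2$. If equality holds, then $M$ is a generalised parallel connection, across a line, of $\PG(r-2,q)$ and a projective plane of order $q$.
\end{theorem}
\begin{proof}
Suppose that $|M| \ge \theta_{r-1} + q^2$. By Theorem~\ref{connectedtech}, there is a partition of $E(M)$ into nonspanning sets $A$ and $B$ with $r(A) + r(B) \le r+2$. We may assume that $r(A) \ge r(B)$ and that $A$ is a flat. Since $2\theta_{r-2} < \theta_{r-1}$, Theorem~\ref{kungthm} implies that $A$ is a hyperplane, so $r(B) \le 3$.

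Any two elements of $B$ extend to a basis of $M$ using $r-2$ elements of $A$. Contracting the latter shows that the line through the two elements contains at most $q$ elements of $B$. Each $b \in B$ lies on at most $q+1$ lines of $M|\cl(B)$, so $|B| \le 1 + (q+1)(q-1) = q^2$. As $|A| \le \theta_{r-1}$, equality holds throughout. Thus $M|A \cong \PG(r-2,q)$, and each $b \in B$ lies on $q+1$ lines that each contain $q$ elements of $B$.

Theorem~\ref{kungthm}, applied to $M/b$, shows that each of these lines meets $A$. So $M|\cl(B)$ is a rank-$3$ member of $\cU(q)$ with $q^2+q+1$ elements, and is therefore a projective plane of order $q$. It meets $A$ in a line, which is modular in $M|A$, and $r(M) = r(A) + r(B) - 2$. These conditions characterise the generalised parallel connection (see [\ref{brylawski}]).
\end{proof}

\section{Planes and Tori}\label{examples}

It remains to give two constructions. The first completes the proof of Theorem~\ref{main}; a similar gluing of two planes appears in [\ref{modular}].

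\begin{lemma}
If $q \ge 5$ and $r \ge 4$, then $\cU(q)$ contains a simple rank-$r$ matroid with $\theta_{r-1} + q^2$ elements that is not representable.
\end{lemma}
\begin{proof}
Choose a line of $G \cong \PG(r-2,q)$ and a line of $P \cong \PG(2,q)$. Of the $(q+1)!$ bijections between them, only $(q+1)q(q-1)\log_p q$ are induced by semilinear maps, where $p$ is the characteristic of $\GF(q)$. As $q \ge 5$, some bijection is not of this kind. Use it to identify the two lines with a single line $L$, and let $M$ be the generalised parallel connection of $G$ and $P$ across $L$. Then $M$ has the required rank and size. By the fundamental theorem of projective geometry, a representation of $M$ would restrict to the standard representations of $G$ and $P$, up to equivalence. The bijection would then be induced by a semilinear map, so $M$ is not representable.

Let $F$ be a rank-$(r-2)$ flat of $M$. If $F$ contains some $b \in E(P)-L$, then $\elem(M/F) \le q+1$, because $\si(M/b) \cong G$. Otherwise $F$ is a hyperplane of $G$, and so contains some $a \in L$. The $q$ lines of $P$ through $a$, other than $L$, cover $E(P)-L$; hence $F$ lies in at most $q$ hyperplanes besides $E(G)$. Therefore $M \in \cU(q)$.
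\end{proof}

The second construction reverses a circuit-hyperplane relaxation. For $q = r = 3$ it turns the non-Fano matroid into the Fano matroid.

\begin{proof}[Proof of Theorem~\ref{torus}]
Let $B$ be the standard basis of $\PG(r-1,q)$, let $T$ be the set of the $(q-1)^{r-1}$ points with no zero coordinate, and let $M_0$ be the restriction to $B \cup T$. Define $\rho$ to agree with the rank function of $M_0$, except that $\rho(B) = r-1$. To see that $\rho$ is submodular, we need only consider the pairs $(B,Y)$ in which neither set contains the other. Such a $Y$ meets $T$, and $B \cup \{g\}$ is a circuit of $M_0$ for each $g \in T$, so $\rho(Y) \ge \rho(B \cap Y) + 1$, which suffices. Hence $\rho$ is the rank function of a simple rank-$r$ matroid $M$, in which $B$ is a circuit-hyperplane. The matroids $M$ and $M_0$ have the same rank-$(r-2)$ flats, and each such flat $F$ satisfies $\elem(M/F) \le \elem(M_0/F)$. So $M \in \cU(q)$.

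Each hyperplane of $M$ other than $B$ is the zero set of a nonzero linear form, and no such hyperplane contains $T$. If the zero sets of two forms cover $B$, then the forms have disjoint supports, and so some point of $T$ is a zero of neither. Thus $M$ is round.

Suppose that $M$ is representable. We can choose coordinates so that $B$ consists of the vectors $(u_1,0),\dotsc,(u_{r-1},0)$ and $(u_1 + \dotsb + u_{r-1},0)$, where the $u_i$ are the unit vectors of $\GF(q)^{r-1}$, and so that each element of $T$ has the form $(y,1)$. After any $r-2$ elements of $B$ are contracted, the set $T$ meets exactly $q-1$ points, as it does in $M_0$. It follows that each $y_i$, and also $y_1-y_2$, takes exactly $q-1$ values on $T$. Since $|T| = (q-1)^{r-1}$, the vectors $y$ form a product of $(q-1)$-element subsets of $\GF(q)$. But $2(q-1) > q$, so $y_1-y_2$ then takes all $q$ values, a contradiction.
\end{proof}

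If $4 \le r \le t\ln(t/2)$, then $(q/t)^{r-1} < t/2$, and so $|M| > t^{r-1} > 2\theta_{r-1} \ge \theta_{r-1} + q^2$. This is the range in which we claimed that the bound of Theorem~\ref{main} fails. Finally, if $q \ge 5$ and $r \ge 4$, then contracting the all-ones point and $r-4$ elements of $B$ leaves a matroid whose simplification is $\PG(2,q)$. So a $\PG(2,q)$-minor cannot replace the density hypothesis in Theorem~\ref{connected}.

\section*{References}

\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bonin}
J.E. Bonin, Matroids with no $(q+2)$-point-line minors, Adv. in Appl. Math. 17 (1996), 460--476.

\item\label{brylawski}
T. Brylawski, Modular constructions for combinatorial geometries, Trans. Amer. Math. Soc. 203 (1975), 1--44.

\item\label{modular}
J. Geelen, R. Kapadia, Representation of matroids with a modular plane, arXiv:1304.6448.

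\item\label{largepg}
J. Geelen, R. Kapadia, Representability of matroids with a large projective geometry minor, arXiv:1304.6451.

\item\label{line}
J. Geelen, P. Nelson, The number of points in a matroid with no $n$-point line as a minor, J. Combin. Theory Ser. B 100 (2010), 625--630.

\item\label{stabilizer}
J. Geelen, G. Whittle, The projective plane is a stabilizer, J. Combin. Theory Ser. B 100 (2010), 128--131.

\item\label{km}
M.G. Karpovsky, V.D. Milman, Coordinate density of sets of vectors, Discrete Math. 24 (1978), 177--184.

\item\label{kung}
J.P.S. Kung, Extremal matroid theory, in: Graph Structure Theory, Contemp. Math. 147, Amer. Math. Soc., Providence, RI, 1993, pp.~21--61.

\item\label{nelson}
P. Nelson, Matroids denser than a projective geometry, arXiv:1409.0779.

\item\label{oxley}
J.G. Oxley, Matroid Theory, second edition, Oxford University Press, New York, 2011.

\item\label{whittle}
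G. Whittle, Stabilizers of classes of representable matroids, J. Combin. Theory Ser. B 77 (1999), 39--72.

\end{list}
\end{document}
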